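\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\kk}{\mathds{k}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\act}{\triangleright}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
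\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}

\title{The 2-Deligne Tensor Product\\ over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Any two compact semisimple 2-categories admit a 2-Deligne tensor product, whether or not the base field is perfect. We prove this more generally for semisimple 2-categories with finite dimensional spaces of 2-morphisms, and we determine when the result agrees with the completed tensor product. We then show that any two such module 2-categories over a locally finite semisimple tensor 2-category admit a relative 2-Deligne tensor product, with no separability hypothesis. Examples show that the remaining finiteness and rigidity hypotheses cannot be dropped.
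\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Semisimple 2-categories were introduced by Douglas and Reutter \cite{DR}, and their theory over general fields was developed by D\'ecoppet \cite{D3}. The 2-Deligne tensor product $\fC\boxdot\fD$ of two compact semisimple 2-categories is defined in \cite{D2} as the 3-universal compact semisimple target of a bilinear 2-functor out of $\fC\times\fD$. The main result of that article, theorem 3.7, asserts that it exists over a perfect field. The proof shows that the completed tensor product $\fC\widehat{\otimes}\fD$ is semisimple, which is false over imperfect fields. Later, D\'ecoppet \cite{D4} constructed, over any field, the relative 2-Deligne tensor product of two \emph{separable} module 2-categories over a compact semisimple tensor 2-category, that is, of 2-categories of modules over separable algebras. More recently, D\'ecoppet, Stroi\'nski, and Zorman gave a 2-Deligne tensor product for finite, not necessarily semisimple, 2-categories in section 13 of \cite{DSZ}. Their corollary 13.2, which concerns adjoints, again assumes a perfect field. The purpose of the present article is to remove perfectness, separability, and compactness from the existence theorems of \cite{D2} and \cite{D4}.

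In section \ref{sec:1cat}, we note that the decategorified statement is false: over an imperfect field, two finite semisimple categories need not have a universal bilinear functor to a finite semisimple category. We then give a short proof that the radical of a module category is stable under the action of a finite semisimple tensor category. For fusion categories, this follows from a theorem of Coulembier, Stroi\'nski, and Zorman \cite{CST}, see also \cite{HS}.

Section \ref{sec:quotients} explains why 2-categories behave better. A 2-functor to a semisimple 2-category annihilates every 2-morphism out of an identity that is nilpotent under horizontal composition. We use this to give a criterion under which the quotient of a 2-category by its radical yields a 3-universal 2-functor to a semisimple 2-category. In section \ref{sec:2Deligne}, we apply it to the tensor product. We call a 2-category $Hom$-finite if its spaces of 2-morphisms are finite dimensional.

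\begin{namedthm*}{Theorem \ref{thm:absolute}}
Over any field, two $Hom$-finite semisimple 2-categories $\fC$ and $\fD$ admit a 2-Deligne tensor product $\fC\boxdot\fD$. It is $Hom$-finite, and it is compact if $\fC$ and $\fD$ are.
\end{namedthm*}

In section \ref{sec:properties}, we compute the $Hom$-categories of $\fC\boxdot\fD$, and we extend the monoidal theorem 5.6 of \cite{D2} to all fields. We also compare the two tensor products. A connected $Hom$-finite semisimple 2-category $\fC$ has a field of scalars $Z(\fC)$, which is a finite extension of the base field $\kk$.

\begin{namedthm*}{Theorem \ref{thm:comparison}}
Let $\fC$ and $\fD$ be connected $Hom$-finite semisimple 2-categories. The canonical 2-functor $\fC\widehat{\otimes}\fD\rightarrow\fC\boxdot\fD$ is an equivalence if and only if the ring $Z(\fC)\otimes Z(\fD)$ is reduced. In all cases, $\pi_0(\fC\boxdot\fD)\cong \mathrm{Spec}\big(Z(\fC)\otimes Z(\fD)\big)$.
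\end{namedthm*}

\noindent Inseparable extensions in semisimple tensor categories were studied by Kuperberg \cite{Ku} and by Kong and Zheng \cite{KZ}. Proposition 5.9 of \cite{KZ} shows that the endomorphism algebras in a finite semisimple tensor category are separable over its central scalars. In the compact case, this gives another route to the semisimplicity statements behind the two theorems above. Our argument is designed to cover the non-compact and the relative cases as well.

The relative case is the subject of section \ref{sec:relative}.

\begin{namedthm*}{Theorem \ref{thm:relative}}
Over any field, let $\fC$ be a locally finite semisimple tensor 2-category, and let $\fM$ and $\fN$ be $Hom$-finite semisimple right and left $\fC$-module 2-categories. Then the relative 2-Deligne tensor product $\fM\boxdot_{\fC}\fN$ exists. It is $Hom$-finite, and it is compact if $\fC$, $\fM$, and $\fN$ are.
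\end{namedthm*}

\noindent This goes beyond \cite{D4} already for fusion 2-categories over an algebraically closed field of positive characteristic, see example \ref{ex:Zp}. Examples \ref{ex:transcendental} and \ref{ex:sharp} show that existence can fail if one drops the $Hom$-finiteness of the factors, the local finiteness of $\fC$, or the existence of duals in $\fC$. The proof relies on a normal form for the 2-morphisms generated by a balanced 2-functor, which is established in the appendix.

\section{The Deligne Tensor Product and the Radical}\label{sec:1cat}

Throughout, $\kk$ is an arbitrary field, and unadorned tensor products of vector spaces are taken over $\kk$. Categories and functors are $\kk$-linear. The unit of a tensor category, i.e.\ of a rigid monoidal category, is not assumed to be simple.

\begin{Example}\label{ex:1fails}
Let $\kk$ be imperfect of characteristic $p$, and let $K=\kk(t^{1/p})$ with $t\notin\kk^p$. Then $K\otimes K\cong K[\epsilon]/(\epsilon^p)$. The category of bilinear functors $\Vect_K\times\Vect_K\rightarrow\Vect_{\kk}$ is that of finite dimensional $K\otimes K$-modules, so it is not semisimple. But the functors from a finite semisimple category to $\Vect_{\kk}$ always form a semisimple category. Hence there is no 2-universal bilinear functor from $\Vect_K\times\Vect_K$ to a finite semisimple category.
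\end{Example}

Let $\mathcal{P}$ be a category that is $Hom$-finite and Cauchy complete, i.e.\ additive and idempotent complete. The Krull-Schmidt theorem holds in $\mathcal{P}$. A morphism is \emph{radical} if none of its matrix entries between indecomposable objects is invertible. Radical morphisms form an ideal $\rad$, and $\rad(X,X)$ is the Jacobson radical of $End(X)$. The quotient $\mathcal{P}/\rad$ is semisimple. If $\mathcal{P}$ has finitely many isomorphism classes of indecomposable objects, then $\rad$ is nilpotent.

A morphism $\xi$ is \emph{regular} if $\xi\zeta\xi=\xi$ for some $\zeta$. Every morphism of a semisimple category is regular. Conversely, a finite dimensional algebra, or a $Hom$-finite Cauchy complete category, in which everything is regular is semisimple. We use Maschke's argument in the following form.

\begin{Lemma}\label{lem:Maschke}
Let $G:\mathcal{A}\rightarrow\mathcal{B}$ and $H:\mathcal{B}\rightarrow\mathcal{A}$ be functors such that $Id_{\mathcal{A}}$ is a retract of $HG$. If every morphism of $\mathcal{B}$ is regular, so is every morphism of $\mathcal{A}$.
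\end{Lemma}
\begin{proof}
Let $i:Id\Rightarrow HG$ and $r:HG\Rightarrow Id$ satisfy $ri=id$. Given $\xi:X\rightarrow Y$, choose $\zeta$ with $G(\xi)\zeta G(\xi)=G(\xi)$. By naturality,
$$\xi\,\big(r_XH(\zeta)i_Y\big)\,\xi=r_YH\big(G(\xi)\zeta G(\xi)\big)i_X=r_YHG(\xi)i_X=\xi,$$
so $\xi$ is regular.
\end{proof}

For fusion categories, the next lemma is a consequence of theorem 7.1 of \cite{CST}, see subsection 4.1 of \cite{HS}. We need it over any field and with a non-simple unit, so we give a direct proof. The Perron-Frobenius method is in the tradition of \cite{EO} and \cite{KMMZ}.

\begin{Lemma}\label{lem:PF}
Let $\mathcal{E}$ be a finite semisimple tensor category, and let $\mathcal{P}$ be a $Hom$-finite Cauchy complete left $\mathcal{E}$-module category. If $\varphi$ is a radical morphism of $\mathcal{P}$, then so is $X\act\varphi$ for every $X$ in $\mathcal{E}$.
\end{Lemma}
\begin{proof}
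A product decomposition of $\mathcal{E}$ induces one of $\mathcal{P}$, so we may assume that $\mathcal{E}$ is indecomposable. Let $W$ be the direct sum of its simple objects, and let $w$ be the class of $W$ in the real Grothendieck algebra $K_0(\mathcal{E})_{\mathbb{R}}$. Given simple objects $X$ and $Y$, choose $U$ such that $U\otimes X$ is non-zero and is supported on the left on the same simple summand of the unit as $Y$. Then $Y$ is a summand of $U\otimes X\otimes (U\otimes X)^*\otimes Y$. Thus, the operator $y\mapsto wyw$ has a strictly positive matrix. Let $r$ be its Perron-Frobenius eigenvector, whose coefficients are strictly positive. Left and right multiplication by $w$ commute with this operator, so $wr=\lambda r$ and $rw=\mu r$ for some scalars. From $\lambda r^2=rwr=\mu r^2$ and $r^2\neq 0$, we get $\lambda=\mu$.

For $v$ in the real split Grothendieck group of $\mathcal{P}$, let $\ell(v)$ be the sum of the coefficients of $r\act v$ in the basis of indecomposable objects. Then $\ell(w\act v)=\lambda\ell(v)$. Moreover, $\ell$ is strictly positive on non-zero objects, because $r$ dominates a positive multiple of the unit.

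Every morphism $\psi$ of $\mathcal{P}$ is isomorphic to $Id_S\oplus\psi'$ with $\psi'$ radical. The class $\rk(\psi):=[S]$ is well defined, since $S$ is the image of $\psi$ in $\mathcal{P}/\rad$. Set $\rho(\psi):=\ell(\rk(\psi))$. The function $\rho$ is non-negative, is additive on direct sums, and vanishes exactly on radical morphisms. As $W\act\psi\cong Id_{W\act S}\oplus (W\act\psi')$, we have
$$\rho(W\act\psi)\geq\lambda\rho(\psi).$$

Let $\theta$ be the linear form on $K_0(\mathcal{E})_{\mathbb{R}}$ given by $\theta([Y]):=\rho(Y\act\varphi)$. The linear form $y\mapsto\theta(wy)-\lambda\theta(y)$ is non-negative on every simple class and vanishes on $r$. It is therefore zero. Taking $y=1$ gives $\rho(W\act\varphi)=\lambda\rho(\varphi)=0$. So $X\act\varphi$ is radical for every simple $X$, and hence for every $X$.
\end{proof}

\section{Semisimple Quotients of 2-Categories}\label{sec:quotients}

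Our 2-categories, 2-functors, and 2-natural transformations are weak, with invertible constraints, unless they are said to be strict. They are linear at the level of 2-morphisms. We write $\circ$ for horizontal composition, $\cdot$ for vertical composition, and $u^*$ for the right adjoint of a 1-morphism $u$. The \emph{mate} of $\xi:u\Rightarrow v$ is the corresponding 2-morphism $Id\Rightarrow u^*\circ v$.

An object $y$ is a \emph{condensate} of $x$ if there are 1-morphisms $p:x\rightarrow y$ and $q:y\rightarrow x$ such that $Id_y$ is a retract of $p\circ q$. We use the following facts from \cite{GJF} and \cite{D1}, which are recalled in \cite{D2}. A locally Cauchy complete 2-category $\fA$ has a Cauchy completion $\fA\rightarrow Cau(\fA)$. This 2-functor is fully faithful, and every object of $Cau(\fA)$ is a condensate of a finite direct sum of objects of $\fA$. For every Cauchy complete and locally Cauchy complete $\fE$, it induces an equivalence $Hom(Cau(\fA),\fE)\simeq Hom(\fA,\fE)$ between the 2-categories of linear 2-functors.

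\begin{Definition}[\cite{DR}, \cite{D3}]
A 2-category is \emph{semisimple} if it is locally semisimple and Cauchy complete, and its 1-morphisms have both adjoints. It is \emph{locally finite} if its $Hom$-categories are finite. We write $\pi_0$ for the set of simple objects, two of which are identified when there is a non-zero 1-morphism between them. A semisimple 2-category is \emph{connected} if $\pi_0$ is a point, and \emph{compact} if it is locally finite with finite $\pi_0$.
\end{Definition}

We call $x$ a \emph{generator} if every object is a condensate of $x$. In a semisimple 2-category, it suffices that $x$ have a non-zero 1-morphism to every simple object. Indeed, if $p:x\rightarrow y$ has a non-zero component in each simple summand of $y$, then the counit $p\circ p^*\Rightarrow Id_y$ is a split epimorphism. In particular, compact semisimple 2-categories have generators, and any simple object of a connected one is a generator.

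The next lemma is a variant of results of \cite{DR} and \cite{D3}.

\begin{Lemma}\label{lem:Cauchy}
Let $\fA$ be a $Hom$-finite locally semisimple 2-category whose 1-morphisms have both adjoints. Then $Cau(\fA)$ is $Hom$-finite and semisimple, and a generator of $\fA$ is a generator of $Cau(\fA)$. If $\fA$ is locally finite and has a generator, then $Cau(\fA)$ is compact.
\end{Lemma}
\begin{proof}
Write objects $y,y'$ of $Cau(\fA)$ as condensates of finite direct sums $x,x'$ of objects of $\fA$, by means of $p,q$ and $p',q'$. The category $Hom(x,x')$ is $Hom$-finite and semisimple, and its objects have both adjoints. The identity functor of $Hom(y,y')$ is a retract of the composite of $u\mapsto q'\circ u\circ p$ and $w\mapsto p'\circ w\circ q$. So $Hom(y,y')$ is $Hom$-finite, it is semisimple by lemma \ref{lem:Maschke}, and it is finite if $Hom(x,x')$ is.

For $u:z\rightarrow x$ and $v:z\rightarrow y$, whiskering by $q$ exhibits $Hom(p\circ u,v)$ as a retract of
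$$Hom(q\circ p\circ u,q\circ v)\cong Hom(u,(q\circ p)^*\circ q\circ v).$$
This is natural in $u$ and $v$, and compatible with precomposition. By the Yoneda lemma, the retract is cut out by an idempotent on $(q\circ p)^*\circ q$, whose image is right adjoint to $p$. Reversing 1-morphisms or 2-morphisms, we find that $p$ and $q$ have both adjoints. Any $u:y\rightarrow y'$ is a summand of $p'\circ(q'\circ u\circ p)\circ q$, so it has both adjoints too.

Finally, let $x_0$ be a generator of $\fA$. Every simple object of $Cau(\fA)$ is a condensate of a sum of copies of $x_0$, so it receives a non-zero 1-morphism from one of the finitely many simple summands of $x_0$. Thus $x_0$ is a generator, and $\pi_0$ is finite.
\end{proof}

We now extend lemma \ref{lem:PF} to actions of semisimple 2-categories that need not be locally finite.

\begin{Lemma}\label{lem:induced}
Let $\fS$ be a semisimple 2-category, and let $P$ be a 2-functor from $\fS$ to $Hom$-finite Cauchy complete categories. Write $u\act -$ for $P(u)$. Let $p$ be an object of $P(s)$. Assume that there is a full finite tensor subcategory $\mathcal{E}\subseteq End_{\fS}(s)$, closed under summands and adjoints, such that $Hom(p,w\act p)=0$ for every simple $w$ outside of $\mathcal{E}$. Then, for all $u:s\rightarrow s'$ and $t:s'\rightarrow s''$, the functor $t\act -$ sends radical endomorphisms of $u\act p$ to radical morphisms.
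\end{Lemma}
\begin{proof}
Decompose the algebra $T:=u^*\circ u$ as $A\oplus A'$, where $A$ is in $\mathcal{E}$ and $A'$ has no non-zero summand in $\mathcal{E}$. As $\mathcal{E}$ is closed under adjoints, $A\circ A'$ and $A'\circ A$ have no such summand either. Hence $A$ is a subalgebra of $T$, and $A'$ is a complementary $A$-$A$-bimodule.

We first show that $A$ is separable. Consider the functor $M\mapsto u\circ_AM\circ_Au^*$ from $A$-$A$-bimodules in $End_{\fS}(s)$ to the semisimple category $End_{\fS}(s')$. Its composite with $w\mapsto u^*\circ w\circ u$ is $M\mapsto T\circ_AM\circ_AT$, which has the identity as a retract. By lemma \ref{lem:Maschke}, every bimodule morphism is regular. In particular, the epimorphism $A\circ A\Rightarrow A$ has a bimodule section.

We claim that an endomorphism of $u\act p$ is radical if and only if its mate $p\rightarrow T\act p$ is radical. Taking mates gives an isomorphism of algebras
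$$End(u\act p)\cong Hom(p,T\act p)=Hom(p,A\act p),$$
where the product of $\xi$ and $\zeta$ on the right is
$$p\xrightarrow{\ \zeta\ }A\act p\xrightarrow{A\act\xi}A\act A\act p\longrightarrow A\act p.$$
Let $\mathcal{P}\subseteq P(s)$ be the full subcategory on the summands of the objects $X\act p$ with $X$ in $\mathcal{E}$. It has finitely many indecomposable objects, so its radical is nilpotent. By lemma \ref{lem:PF}, this radical is $\mathcal{E}$-stable. It follows that $\rad(p,A\act p)$ is a nilpotent ideal of the above algebra. The quotient is the endomorphism algebra of the free $A$-module on $p$ in the semisimple $\mathcal{E}$-module category $\mathcal{P}/\rad$. Since $A$ is separable, every $A$-module is naturally a retract of the free module on it. So this quotient is semisimple by lemma \ref{lem:Maschke}, which proves the claim.

The mate of $t\act\xi$ is the composite of the mate of $\xi$ with the morphism $(u^*\circ u)\act p\rightarrow (u^*\circ t^*\circ t\circ u)\act p$ induced by the unit of $t$. The lemma follows by applying the claim to $u$ and to $t\circ u$.
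\end{proof}

\begin{Definition}\label{def:admissible}
Let $\fT$ be a $Hom$-finite locally Cauchy complete 2-category whose 1-morphisms have both adjoints. We say that $\fT$ is \emph{admissible} if:
\begin{enumerate}
\item For every 1-morphism $u$, the functors $u\circ -$ and $-\circ u$ preserve radical 2-morphisms.
\item For every object $x$, there is a full subcategory $\mathcal{U}_x\subseteq End_{\fT}(x)$, closed under direct sums, summands, and composition, which has finitely many indecomposable objects and contains every indecomposable $w$ with $Hom(Id_x,w)\neq 0$.
\end{enumerate}
\end{Definition}

\noindent By the first condition, the quotients of the $Hom$-categories by their radicals form a locally semisimple 2-category $\fT/\rad$.

\begin{Proposition}\label{prop:quotient}
Let $\fT$ be admissible. Every 2-functor from $\fT$ to a locally semisimple 2-category annihilates the radical. The 2-category $Cau(\fT/\rad)$ is $Hom$-finite and semisimple, and, for every semisimple 2-category $\fE$, restriction is an equivalence
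$$Hom(Cau(\fT/\rad),\fE)\simeq Hom(\fT,\fE).$$
If $\fT$ has a generator and each of its $Hom$-categories has finitely many indecomposable objects, then $Cau(\fT/\rad)$ is compact.
\end{Proposition}
\begin{proof}
Let $F$ be such a 2-functor and $\xi$ a radical 2-morphism. The mate of $\xi$ is radical, and $F$ annihilates $\xi$ if it annihilates the mate. So we may assume that $\xi:Id_x\Rightarrow w$. Discarding the summands of $w$ on which $\xi$ vanishes, we may also assume that $w$ lies in $\mathcal{U}_x$. The horizontal power $\xi^{\circ r}:Id_x\Rightarrow w^{\circ r}$ is a vertical composite of $r$ radical morphisms of $\mathcal{U}_x$, so it vanishes for large $r$.

Choose $\zeta$ with $F(\xi)\cdot\zeta\cdot F(\xi)=F(\xi)$. Then $e:=\zeta\cdot F(\xi)$ is an idempotent endomorphism of $Id_{F(x)}$. Horizontal and vertical composition agree on such endomorphisms, whence
$$e=e^{\circ r}=\zeta^{\circ r}\cdot F(\xi)^{\circ r}=0.$$
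Thus $F(\xi)=F(\xi)\cdot e=0$.

The 2-functor $\fT\rightarrow\fT/\rad$ is bijective on objects and 1-morphisms, and surjective on 2-morphisms. It therefore identifies $Hom(\fT/\rad,\fE)$ with the full sub-2-category of $Hom(\fT,\fE)$ on the 2-functors that annihilate the radical. We have just seen that this is everything. The remaining statements follow from lemma \ref{lem:Cauchy} and the 3-universal property of the Cauchy completion.
\end{proof}

Our counterexamples will all come from the following observation. For a commutative algebra $R$, let $\mathrm{B}^2R$ be the 2-category with one object, one 1-morphism, and $R$ as its space of 2-morphisms. For a semisimple tensor category $\mathcal{C}$, set $\Mod(\mathcal{C}):=Cau(\mathrm{B}\mathcal{C})$.

\begin{Lemma}\label{lem:obstruction}
If $R$ has infinitely many prime ideals, then there is no 3-universal 2-functor from $\mathrm{B}^2R$ to a semisimple 2-category.
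\end{Lemma}
\begin{proof}
Such a 2-functor amounts to an object $x$ and a homomorphism $R\rightarrow End(Id_x)$, whose target is a finite product of fields. Each prime $\mathfrak{p}$, with residue field $\kappa$, defines a 2-functor $\mathrm{B}^2R\rightarrow\Mod(\Vect_{\kappa})$. By universality, $R\rightarrow\kappa$ factors through $End(Id_x)$. This leaves only finitely many possibilities for $\mathfrak{p}$.
\end{proof}

\section{The 2-Deligne Tensor Product}\label{sec:2Deligne}

\begin{Definition}\label{def:2Deligne}
A \emph{2-Deligne tensor product} of two semisimple 2-categories $\fC$ and $\fD$ is a bilinear 2-functor $\boxdot:\fC\times\fD\rightarrow\fC\boxdot\fD$ to a semisimple 2-category that induces an equivalence
$$Hom(\fC\boxdot\fD,\fE)\simeq Hom_{bil}(\fC\times\fD,\fE)$$
for every semisimple 2-category $\fE$.
\end{Definition}

\noindent When $\fC$, $\fD$, and $\fC\boxdot\fD$ are compact, this implies the 3-universal property of definition 3.6 of \cite{D2}, in which $\fE$ is compact.

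Following \cite{D2}, let $\fC\otimes\fD$ be the 2-category whose objects and 1-morphisms are pairs, and whose spaces of 2-morphisms are the tensor products of those of $\fC$ and $\fD$. Let $\fC\widetilde{\otimes}\fD$ be its local Cauchy completion. By lemma 3.3 of \cite{D2}, over any field,
\begin{equation}\label{eq:bil}
Hom(\fC\widetilde{\otimes}\fD,\fE)\simeq Hom_{bil}(\fC\times\fD,\fE)
\end{equation}
for every locally Cauchy complete $\fE$. The completed tensor product is $\fC\widehat{\otimes}\fD:=Cau(\fC\widetilde{\otimes}\fD)$.

\begin{Proposition}\label{prop:admissibleabsolute}
If $\fC$ and $\fD$ are $Hom$-finite and semisimple, then $\fT:=\fC\widetilde{\otimes}\fD$ is admissible.
\end{Proposition}
\begin{proof}
Every 1-morphism of $\fT$ is a summand of a single pair $(f,g):(c,d)\rightarrow(c',d')$. Hence $\fT$ is $Hom$-finite and has adjoints. Moreover, whether a functor preserves the radical can be tested on endomorphisms of such pairs.

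Apply lemma \ref{lem:induced} with $\fS=\fD$, $P=Hom_{\fT}((c,d),(c',-))$, and $p=(f,Id_d)$. We have
$$Hom(p,w\act p)=End(f)\otimes Hom(Id_d,w),$$
so we can take for $\mathcal{E}$ the direct sums of summands of $Id_d$. As $g\act p\cong(f,g)$, we find that $(Id,t)\circ -$ preserves the radical for every $t$. By symmetry, so does $(t,Id)\circ -$. Passing to composites and summands, so does $u\circ -$ for every $u$. Reversing the 1-morphisms of $\fC$ and $\fD$ gives the statement for $-\circ u$.

Let $x=(c,d)$. An indecomposable $w$ in $End_{\fT}(x)$ is a summand of a pair $(f,g)$ with $f$ and $g$ simple. If $Hom(Id_x,w)\neq 0$, then $f$ is a summand of $Id_c$ and $g$ is a summand of $Id_d$. So we can take for $\mathcal{U}_x$ the direct sums of summands of $Id_x$.
\end{proof}

\begin{Theorem}\label{thm:absolute}
Over any field, two $Hom$-finite semisimple 2-categories $\fC$ and $\fD$ admit a 2-Deligne tensor product $\fC\boxdot\fD$. It is $Hom$-finite, and it is compact if $\fC$ and $\fD$ are.
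\end{Theorem}
\begin{proof}
Set $\fC\boxdot\fD:=Cau\big((\fC\widetilde{\otimes}\fD)/\rad\big)$. It is $Hom$-finite, semisimple, and 3-universal by propositions \ref{prop:quotient} and \ref{prop:admissibleabsolute} together with \eqref{eq:bil}. If $\fC$ and $\fD$ are compact, with generators $c$ and $d$, then $(c,d)$ is a generator of $\fC\widetilde{\otimes}\fD$. In each $Hom$-category, the indecomposable objects are summands of the finitely many pairs of simple 1-morphisms. So $\fC\boxdot\fD$ is compact.
\end{proof}

\begin{Example}
Let $K/\kk$ be as in example \ref{ex:1fails}, and let $\fC=\Mod(\Vect_K)$. A bilinear 2-functor $\fC\times\fC\rightarrow\fE$ amounts to an object $x$ and a homomorphism $K\otimes K\rightarrow End(Id_x)$. If $\fE$ is semisimple, the target is reduced, so this homomorphism factors through $K$. Hence $\fC\boxdot\fC\simeq\fC$, whereas $\fC\widehat{\otimes}\fC$ is not semisimple.
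\end{Example}

\begin{Example}\label{ex:transcendental}
Over any field $\kk$, let $K=\kk(t)$. The 2-category $\fC=\Mod(\Vect_K)$ is semisimple but not $Hom$-finite. The homomorphisms $K\otimes K\rightarrow K$ given by $t\otimes 1\mapsto t$ and $1\otimes t\mapsto t^n$, for $n\geq 1$, have distinct kernels. By lemma \ref{lem:obstruction}, $\fC\boxdot\fC$ does not exist.
\end{Example}

\section{Properties of the 2-Deligne Tensor Product}\label{sec:properties}

In this section, $\fC$ and $\fD$ are $Hom$-finite and semisimple, and $\fT=\fC\widetilde{\otimes}\fD$. We first give the form taken by proposition 4.1 of \cite{D2} over an arbitrary field.

\begin{Proposition}
There are equivalences, compatible with composition,
$$Hom_{\fC\boxdot\fD}(c\boxdot d,c'\boxdot d')\simeq Cau\big(Hom_{\fC}(c,c')\otimes Hom_{\fD}(d,d')\big)/\rad.$$
If $\fC$ and $\fD$ are locally finite, this category is equivalent to the full subcategory of semisimple objects of the Deligne tensor product $Hom_{\fC}(c,c')\boxtimes Hom_{\fD}(d,d')$.
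\end{Proposition}
\begin{proof}
The first statement holds because the Cauchy completion is fully faithful. For the second, write the two $Hom$-categories as the categories of modules over semisimple algebras $A$ and $A'$. Their Deligne tensor product consists of all finite dimensional $A\otimes A'$-modules, and their completed tensor product of the projective ones. Sending a projective module to its top induces the desired equivalence.
\end{proof}

Assume that $\fC$ is connected, and choose a simple object $c$. We set
$$Z(\fC):=\{z\in End(Id_c)\mid z\circ u=u\circ z\textrm{ for all }u\textrm{ in }End_{\fC}(c)\}.$$
This is a subfield of $End(Id_c)$. As $c$ is a generator, $Z(\fC)$ is the algebra of modifications of the identity 2-natural transformation of $Id_{\fC}$, so it does not depend on $c$.

\begin{Theorem}\label{thm:comparison}
Let $\fC$ and $\fD$ be connected $Hom$-finite semisimple 2-categories. The canonical 2-functor $\fC\widehat{\otimes}\fD\rightarrow\fC\boxdot\fD$ is an equivalence if and only if the ring $Z(\fC)\otimes Z(\fD)$ is reduced. In all cases, $\pi_0(\fC\boxdot\fD)\cong \mathrm{Spec}\big(Z(\fC)\otimes Z(\fD)\big)$.
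\end{Theorem}
\begin{proof}
Choose simple objects $c$ and $d$, and let $x=(c,d)$. Set
$$\Lambda:=End(Id_x)=End(Id_c)\otimes End(Id_d).$$
The canonical 2-functor is an equivalence exactly when the radical of $\fT$ is zero. A nilpotent element of $Z(\fC)\otimes Z(\fD)$ lies in the radical of the commutative algebra $\Lambda$, which proves one implication.

Conversely, suppose that the radical is non-zero. Since $x$ is a generator, every $Hom$-category of $\fT$ maps faithfully to $End_{\fT}(x)$ by whiskering, and whiskering preserves the radical. Taking mates, we find a non-zero radical 2-morphism
$$\xi=\sum_{i=1}^n\alpha_i\otimes\beta_i:Id_x\Rightarrow(f,g).$$
Choose $f$, $g$, and $\xi$ with $n$ minimal. Then the $\alpha_i$ are linearly independent, and so are the $\beta_i$. As $Id_c$ is simple, $\alpha_1$ has a retraction. Composing with it leaves $\xi$ non-zero, so we may assume that $f=Id_c$ and $\alpha_1=1$. Likewise, we may assume that $g=Id_d$ and $\beta_1=1$. For $u$ in $End_{\fC}(c)$, the 2-morphism
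$$\xi\circ(u,Id_d)-(u,Id_d)\circ\xi=\sum_{i\geq 2}(\alpha_i\circ u-u\circ\alpha_i)\otimes\beta_i$$
is radical, and its mate is a sum of fewer than $n$ pure tensors. It is therefore zero, so every $\alpha_i$ lies in $Z(\fC)$. Similarly, every $\beta_i$ lies in $Z(\fD)$. Thus $\xi$ is a non-zero nilpotent element of $Z(\fC)\otimes Z(\fD)$.

Every component of $\fC\boxdot\fD$ contains a simple summand of $c\boxdot d$. Hence, subsets of $\pi_0(\fC\boxdot\fD)$ correspond to the idempotents of $\Lambda/\rad$ that commute with all 1-endomorphisms of $c\boxdot d$. An idempotent of $\Lambda/\rad$ lifts uniquely to an idempotent $e$ of $\Lambda$. For $u$ in $End_{\fT}(x)$, the idempotents $e\circ u$ and $u\circ e$ commute, so their difference is equal to its cube. If this difference is radical, it is therefore zero. Finally, testing on the pairs $(f,Id_d)$ and $(Id_c,g)$ shows that the elements of $\Lambda$ commuting with every $u$ form the subalgebra
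$$\big(Z(\fC)\otimes End(Id_d)\big)\cap\big(End(Id_c)\otimes Z(\fD)\big)=Z(\fC)\otimes Z(\fD).$$
So $\pi_0(\fC\boxdot\fD)$ is the set of primitive idempotents of $Z(\fC)\otimes Z(\fD)$.
\end{proof}

A \emph{tensor 2-category} is a monoidal linear 2-category whose objects have both duals. By theorem 5.2 and proposition 5.4 of \cite{D2}, over any field, the completed tensor product of two tensor 2-categories is a tensor 2-category, and $\widehat{\otimes}$ is a monoidal 2-functor.

\begin{Theorem}\label{thm:monoidal}
Over any field, if $\fC$ and $\fD$ are $Hom$-finite semisimple tensor 2-categories, then so is $\fC\boxdot\fD$, and $\boxdot$ is a monoidal 2-functor.
\end{Theorem}
\begin{proof}
The 2-category $\fC\otimes\fD$ is a tensor 2-category under the componentwise product $\Box$. For any object $x$, the composite of $x\Box -$ with $\fC\otimes\fD\rightarrow\fT/\rad$ extends to $\fT$. By proposition \ref{prop:quotient}, it annihilates the radical. In other words, $x\Box -$ preserves radical 2-morphisms, and so does $-\Box x$. Since $u\Box v\cong (u\Box Id)\circ(Id\Box v)$ naturally, $\xi\Box\zeta$ is radical whenever $\xi$ or $\zeta$ is. The monoidal structure thus descends to $\fA:=(\fC\otimes\fD)/\rad$, and objects still have duals. The local Cauchy completion of $\fA$ is $\fT/\rad$, so that $\fC\boxdot\fD\simeq\fA\widehat{\otimes}\mathrm{B}^2\kk$. We conclude using the results of \cite{D2} just recalled.
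\end{proof}

\begin{Corollary}
Over any field, compact semisimple tensor 2-categories are closed under the 2-Deligne tensor product.
\end{Corollary}

\section{The Relative 2-Deligne Tensor Product}\label{sec:relative}

Let $\fC$ be a locally finite semisimple tensor 2-category with unit $I$. Let $\fM$ and $\fN$ be $Hom$-finite semisimple right and left $\fC$-module 2-categories. As in subsection 1.3 of \cite{D4}, we may assume that all three are strict cubical. We denote the monoidal product and the actions by juxtaposition. They are strictly associative and unital, they are strict 2-functors in each variable separately, and the variables commute up to invertible interchangers. Targets of 2-functors will be taken to be strict. We recall the following definition from section 2 of \cite{D4}.

\begin{Definition}\label{def:balanced}
A \emph{balanced 2-functor} consists of a bilinear 2-functor $B:\fM\times\fN\rightarrow\fE$, a 2-natural equivalence $a_{m,c,n}:B(mc,n)\rightarrow B(m,cn)$, and invertible modifications
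$$\omega_{m,c,d,n}:a_{m,c,dn}\circ a_{mc,d,n}\Rightarrow a_{m,cd,n},\qquad\gamma_{m,n}:a_{m,I,n}\Rightarrow Id,$$
satisfying
\begin{gather}
\omega_{m,cd,e,n}\cdot(\omega_{m,c,d,en}\circ a)=\omega_{m,c,de,n}\cdot(a\circ\omega_{mc,d,e,n}),\label{eq:assoc}\\
\omega_{m,I,c,n}=\gamma_{m,cn}\circ a,\qquad\omega_{m,c,I,n}=a\circ\gamma_{mc,n}.\label{eq:unit}
\end{gather}
A balanced 2-natural transformation is a 2-natural transformation $t:B\Rightarrow B'$ with an invertible modification $\Pi:a'\circ t\Rrightarrow t\circ a$ compatible with $\omega$ and $\gamma$. A balanced modification is a modification compatible with $\Pi$. These form a 2-category $Bal_{\fC}(\fM\times\fN,\fE)$.

A \emph{relative 2-Deligne tensor product} is a balanced 2-functor to a semisimple 2-category $\fM\boxdot_{\fC}\fN$ that induces an equivalence
$$Hom(\fM\boxdot_{\fC}\fN,\fE)\simeq Bal_{\fC}(\fM\times\fN,\fE)$$
for every semisimple 2-category $\fE$.
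\end{Definition}

\noindent In \cite{D4}, only compact $\fE$ are considered. Also, an adjoint inverse of $a$ is included in the data there, which gives an equivalent 2-category.

We begin with a construction by generators and relations, as Tambara \cite{T} does for 1-categories. Let $\fF$ be the following strict linear 2-category. Its objects are the pairs $(m,n)$. Its underlying category is free on symbols
$$B(f,g):(m,n)\rightarrow(m',n')\quad\textrm{and}\quad a_{m,c,n}:(mc,n)\rightarrow(m,cn).$$
Its 2-morphisms are generated by symbols $B(\alpha,\beta)$, and by invertible symbols for the compositors and unitors of $B$, the naturality constraints of $a$, and the components of $\omega$ and $\gamma$. The relations say that $B$ is a bilinear 2-functor, that $a$ is a 2-natural transformation, and that $\omega$ and $\gamma$ are modifications satisfying \eqref{eq:assoc} and \eqref{eq:unit}. We do not adjoin inverses for the 1-morphisms $a_{m,c,n}$.

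Write $L(f):=B(f,Id)$ and $R(g):=B(Id,g)$. For $f:m\rightarrow m'c$ and $g:cn\rightarrow n'$, set
$$\st{c,f,g}:=R(g)\circ a_{m',c,n}\circ L(f):(m,n)\rightarrow(m',n').$$
This is a bilinear functor of $f$ and $g$. Such triples are modelled on the morphisms of the doubles of Pastro and Street \cite{PS}. The 2-naturality of $a$, together with $\omega$ and $\gamma$, gives
\begin{equation}\label{eq:compose}
\st{c',f',g'}\circ\st{c,f,g}\cong\st{c'c,\,f'c\circ f,\,g'\circ c'g},\qquad\st{I,f,g}\cong B(f,g).
\end{equation}
For $h:c\rightarrow c'$, the constraint of $a$ at $(Id,h,Id)$ is a 2-isomorphism
$$a_h:R(hn)\circ a_{m',c,n}\Rightarrow a_{m',c',n}\circ L(m'h).$$
Together with the compositors of $B$, it yields a 2-isomorphism
$$\sigma_h:\st{c,f,g\circ hn}\Rightarrow\st{c',m'h\circ f,g}.$$
Given $\alpha:m'h\circ f\Rightarrow f'$ and $\beta:g\Rightarrow g'\circ hn$, we let $[h,\alpha,\beta]$ be the composite
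$$\st{c,f,g}\overset{\beta}{\Longrightarrow}\st{c,f,g'\circ hn}\overset{\sigma_h}{\Longrightarrow}\st{c',m'h\circ f,g'}\overset{\alpha}{\Longrightarrow}\st{c',f',g'}.$$

\begin{Lemma}\label{lem:normal}
Every 1-morphism of $\fF$ is isomorphic to some $\st{c,f,g}$. The space of 2-morphisms $\st{c,f,g}\Rightarrow\st{c',f',g'}$ is spanned by the $[h,\alpha,\beta]$, where $h$ runs over representatives of the simple 1-morphisms $c\rightarrow c'$. In particular, $\fF$ is $Hom$-finite.
\end{Lemma}
\begin{proof}
This is proven in the appendix.
\end{proof}

Let $\fT$ be the local Cauchy completion of $\fF$.

\begin{Lemma}\label{lem:universal}
The 1-morphisms $a_{m,c,n}$ of $\fF$ are equivalences. For every locally Cauchy complete $\fE$, restriction is an equivalence $Hom(\fT,\fE)\simeq Bal_{\fC}(\fM\times\fN,\fE)$.
\end{Lemma}
\begin{proof}
Choose a dual $c^{\sharp}$, with $i:I\rightarrow cc^{\sharp}$ and $e:c^{\sharp}c\rightarrow I$ such that $ce\circ ic\cong Id_c$. Let $b:=\st{c^{\sharp},mi,en}:(m,cn)\rightarrow(mc,n)$. We have $a_{m,c,n}\cong\st{c,Id,Id}$. Using \eqref{eq:compose}, $\sigma_e$, and $\sigma_i$, we get
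\begin{align*}
b\circ a_{m,c,n}&\cong\st{c^{\sharp}c,mic,en}\cong\st{I,m(ce\circ ic),Id}\cong Id,\\
a_{m,c,n}\circ b&\cong\st{cc^{\sharp},mi,cen}\cong\st{I,Id,(ce\circ ic)n}\cong Id.
\end{align*}

Consequently, strict linear 2-functors $\fF\rightarrow\fE$ are exactly balanced 2-functors. The underlying category of $\fF$ is free, so every linear 2-functor out of $\fF$ is equivalent to the strict one with the same values on the generating 1-morphisms.

For the same reason, a 2-natural transformation between strict 2-functors is given by its components on objects and on generating 1-morphisms, subject only to naturality in the generating 2-morphisms. Naturality in $B(\alpha,\beta)$ and in the constraints of $B$ says that the components at $B(f,g)$ define a 2-natural transformation $t$. Naturality in the constraints of $a$ says that the components at $a_{m,c,n}$ define a modification $\Pi$. Naturality in $\omega$ and $\gamma$ gives the two compatibility conditions. In the same way, modifications are exactly balanced modifications. Hence $Hom(\fF,\fE)\simeq Bal_{\fC}(\fM\times\fN,\fE)$. Finally, $Hom(\fT,\fE)\simeq Hom(\fF,\fE)$ because $\fE$ is locally Cauchy complete.
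\end{proof}

Suppose that $c$ is a condensate of $c_0$, by means of $p:c_0\rightarrow c$ and $q:c\rightarrow c_0$. Then
\begin{equation}\label{eq:summand}
\st{c,f,g}\ \textrm{ is a summand of }\ \st{c,f,g\circ pn\circ qn}\cong\st{c_0,m'q\circ f,g\circ pn}.
\end{equation}
Any finite family of objects of $\fC$ consists of condensates of its direct sum. It follows that every 1-morphism of $\fT$ is a summand of a single $\st{c,f,g}$.

\begin{Proposition}\label{prop:admissiblerelative}
The 2-category $\fT$ is admissible.
\end{Proposition}
\begin{proof}
It is $Hom$-finite by lemma \ref{lem:normal}. The 1-morphisms $L(f)$ and $R(g)$, and the equivalences $a_{m,c,n}$, have both adjoints. Hence so do all 1-morphisms.

To show that $R(t)\circ -$ preserves the radical, it suffices to consider endomorphisms of $\st{c,f,g}$. Apply lemma \ref{lem:induced} with
$$\fS=\fN,\qquad P=Hom_{\fT}((m,n),(m',-)),\qquad p=\st{c,f,Id_{cn}},$$
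so that $g\act p\cong\st{c,f,g}$. Let $\mathcal{E}\subseteq End_{\fN}(cn)$ consist of the summands of the $hn$ with $h$ in $End_{\fC}(c)$. This is a finite tensor subcategory, because $\fC$ is locally finite. Let $w$ be simple with $Hom(p,w\act p)\neq 0$. By lemma \ref{lem:normal}, there is a non-zero $\beta:Id\Rightarrow w\circ hn$ for some $h$. Then $Hom(h^*n,w)\neq 0$, so $w$ lies in $\mathcal{E}$, as required.

For $-\circ L(t)$, take for $\fS$ the 2-category $\fM$ with its 1-morphisms reversed, and set
$$P=Hom_{\fT}((-,n),(m',n')),\qquad p=\st{c,Id_{m'c},g}.$$
A non-zero 2-morphism $p\Rightarrow\st{c,w,g}$ provides a non-zero $\alpha:m'h\Rightarrow w$. So lemma \ref{lem:induced} applies, with $\mathcal{E}$ consisting of the summands of the $m'h$.

Taking right adjoints gives anti-equivalences between $Hom$-categories that reverse composition. Hence $u\circ -$ preserves the radical if and only if $-\circ u^*$ does. As $L(t)^*\cong L(t^*)$ and $R(t)^*\cong R(t^*)$, the functors $L(t)\circ -$ and $-\circ R(t)$ preserve the radical as well. Whiskering by the equivalence $a_{m,c,n}$ does too. Passing to composites and summands gives the first condition of definition \ref{def:admissible}.

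For $x=(m,n)$, let $\mathcal{U}_x$ consist of the summands of the $L(mb)$ with $b$ in $End_{\fC}(I)$. It is closed under direct sums and composition, and it has finitely many indecomposable objects. Let $w$ be indecomposable with $Hom(Id_x,w)\neq 0$. It is a summand of some $\st{c,f,g}$ with $f$ and $g$ simple. Since $Id_x\cong\st{I,Id,Id}$, lemma \ref{lem:normal} provides $h:I\rightarrow c$ and non-zero 2-morphisms $mh\Rightarrow f$ and $Id_n\Rightarrow g\circ hn$. So $f$ is a summand of $mh$, and $g$ is a summand of $h^*n$. Thus $w$ is a summand of
$$\st{c,mh,h^*n}\cong\st{I,m(h^*\circ h),Id}\cong L\big(m(h^*\circ h)\big),$$
which lies in $\mathcal{U}_x$.
\end{proof}

\begin{Theorem}\label{thm:relative}
Over any field, let $\fC$ be a locally finite semisimple tensor 2-category, and let $\fM$ and $\fN$ be $Hom$-finite semisimple right and left $\fC$-module 2-categories. Then the relative 2-Deligne tensor product $\fM\boxdot_{\fC}\fN$ exists. It is $Hom$-finite, and it is compact if $\fC$, $\fM$, and $\fN$ are.
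\end{Theorem}
\begin{proof}
Set $\fM\boxdot_{\fC}\fN:=Cau(\fT/\rad)$. It is $Hom$-finite, semisimple, and 3-universal by lemma \ref{lem:universal} and propositions \ref{prop:quotient} and \ref{prop:admissiblerelative}. In the compact case, choose generators $c_0$, $m_0$, and $n_0$. Then $(m_0,n_0)$ is a generator of $\fT$. By \eqref{eq:summand}, every indecomposable 1-morphism $(m,n)\rightarrow(m',n')$ is a summand of one of the finitely many $\st{c_0,f,g}$ with $f$ and $g$ simple. Proposition \ref{prop:quotient} then gives compactness.
\end{proof}

We conclude with examples. Let $G$ be an abelian group, and equip $\Vect_G$ with the trivial braiding. The tensor 2-category $\fC_G:=\Mod(\Vect_G)$ acts on $\mathbf{2Vect}:=\Mod(\Vect_{\kk})$ through the forgetful functor. By the 3-universal property of the Cauchy completion, a balanced 2-functor is determined by its restriction to the unit objects. There, $\gamma$ trivializes the 1-morphism $a$, and \eqref{eq:unit} determines $\omega$. What remains is an object $x$ and the constraints $a_h$, which form a homomorphism $G\rightarrow Aut(Id_x)$. Therefore
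\begin{equation}\label{eq:groupalgebra}
Bal_{\fC_G}(\mathbf{2Vect}\times\mathbf{2Vect},\fE)\simeq Hom(\mathrm{B}^2\kk[G],\fE).
\end{equation}

\begin{Example}\label{ex:Zp}
Let $\kk$ be algebraically closed of characteristic $p$, and let $G=\mathbb{Z}/p$. The algebra $\kk[G]$ is local and not reduced. By \eqref{eq:groupalgebra}, the 3-universal Cauchy complete target $Cau(\fT)$ is not semisimple, whereas
$$\mathbf{2Vect}\boxdot_{\fC_G}\mathbf{2Vect}\simeq\mathbf{2Vect}.$$
This case is not covered by \cite{D4}. Indeed, suppose that $\mathbf{2Vect}$ were the 2-category of modules over an algebra $A$ in $\fC_G$. Then the separable $\Vect_G$-module category $Hom_{\fC_G}(I,A)\simeq End_A(A)$ would be a non-zero sum of copies of the trivial module category $\Vect_{\kk}$. But the latter is not separable, as its category of module endofunctors is $\mathbf{Rep}(\mathbb{Z}/p)$.
\end{Example}

\begin{Example}\label{ex:sharp}
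Let $\kk$ be any field. The tensor 2-category $\fC_{\mathbb{Z}}$ is $Hom$-finite and semisimple, but not locally finite. By \eqref{eq:groupalgebra} and lemma \ref{lem:obstruction}, $\mathbf{2Vect}\boxdot_{\fC_{\mathbb{Z}}}\mathbf{2Vect}$ does not exist.

Duals are needed as well. Let $\Gamma=\{1\}\cup\{x_{ij}\}_{i,j=1,2}$ be the monoid with $x_{ij}x_{kl}=x_{il}$. Its classifying space is homotopy equivalent to the 2-sphere \cite{F}. The compact semisimple monoidal 2-category of $\Gamma$-graded 2-vector spaces acts on $\mathbf{2Vect}$ by forgetting the grading. A balanced 2-functor $\mathbf{2Vect}\times\mathbf{2Vect}\rightarrow\fE$ is an action of $\Gamma$ by equivalences on an object of $\fE$, that is, a 2-functor from the fundamental 2-groupoid of the sphere. Balanced 2-functors thus form the 2-category $Hom(\mathrm{B}^2\kk[\mathbb{Z}],\fE)$, and lemma \ref{lem:obstruction} applies again.
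\end{Example}

\appendix

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\renewcommand*{\proofname}{Proof of lemma \ref{lem:normal}}

\begin{proof}
\textit{Step 1: Standard 2-morphisms.} Call a 2-morphism $\st{c,f,g}\Rightarrow\st{c',f',g'}$ \emph{standard} if it is a linear combination of 2-morphisms $[h,\alpha,\beta]$, with $h$ arbitrary. Since $a$ is 2-natural in its middle variable, $\sigma_h$ is natural in $f$, $g$, and $h$, and we have $\sigma_{Id}=id$ and $\sigma_{h'\circ h}=\sigma_{h'}\cdot\sigma_h$. Hence
\begin{align}
[h',\alpha',\beta']\cdot[h,\alpha,\beta]&=\big[h'\circ h,\ \alpha'\cdot(m'h'\circ\alpha),\ (\beta'\circ hn)\cdot\beta\big],\label{eq:vertical}\\
\big[h_1,\ \alpha\cdot(m'\theta\circ f),\ \beta\big]&=\big[h_2,\ \alpha,\ (g'\circ\theta n)\cdot\beta\big]\quad\textrm{for }\theta:h_1\Rightarrow h_2.\label{eq:dinatural}
\end{align}
By \eqref{eq:vertical}, standard 2-morphisms are closed under vertical composition. The identity of $h$ is a sum of 2-morphisms factoring through simple 1-morphisms. So, by \eqref{eq:dinatural}, standard 2-morphisms are spanned by the $[h,\alpha,\beta]$ with $h$ in a set of representatives of the simple 1-morphisms.

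The inverse of $\sigma_h$ is standard. Indeed, let $l$ be left adjoint to $h$, with unit $\eta:Id\Rightarrow h\circ l$ and counit $\epsilon:l\circ h\Rightarrow Id$. By \eqref{eq:vertical},
$$[l,\ m'\epsilon\circ f,\ g\circ\eta n]\cdot\sigma_h=[l\circ h,\ m'\epsilon\circ f,\ g\circ\eta n\circ hn].$$
This is the identity, by \eqref{eq:dinatural} with $\theta=\epsilon$ and a triangle identity.

\medskip

\textit{Step 2: Words.} A \emph{word} is a formal composable string of letters $L(f)$, $R(g)$, and $a_{m,c,n}$, written in the order of composition. A 2-morphism between words is a 2-morphism between their values in $\fF$. We call \emph{moves} the following 2-isomorphisms, as well as their whiskerings:
\begin{gather*}
L(f')L(f)\Rightarrow L(f'\circ f),\quad R(g')R(g)\Rightarrow R(g'\circ g),\quad L(f)R(g)\Rightarrow R(g)L(f),\\
L(f)\,a_{m,c,n}\Rightarrow a_{m',c,n}\,L(fc),\qquad a_{m,c,n'}\,R(g)\Rightarrow R(cg)\,a_{m,c,n},\\
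a_{m,c,dn}\,a_{mc,d,n}\Rightarrow a_{m,cd,n}.
\end{gather*}
The first line comes from the compositors of $B$, the second from the constraints of $a$, and the third is $\omega$. The \emph{elementary} 2-morphisms are the $L(\alpha)$ and $R(\beta)$, together with the following 2-isomorphisms and their inverses: the moves, the unitors $L(Id)\Rightarrow Id$ and $R(Id)\Rightarrow Id$, the $\gamma_{m,n}$, and the $a_h$.

Every 2-morphism between words is a linear combination of vertical composites of whiskered elementary 2-morphisms. To see this, use the compositor to replace each generator $B(f,g)$ by the word $R(g)L(f)$. On the value of a word, this replacement only inserts identity letters by means of unitors. So it suffices to inspect the generating 2-morphisms. The generator $B(\alpha,\beta)$ becomes $R(\beta)\circ L(\alpha)$. By coherence for 2-functors, the compositors and unitors of $B$ become composites of moves and unitors. Finally, $a$ is compatible with composition. Its constraint at $(f,h,g)$ is thus built from those at $(f,Id,Id)$, $(Id,h,Id)$, and $(Id,Id,g)$, from compositors of $B$, and from images of interchangers under $B$.

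\medskip

\textit{Step 3: Normal forms.} Order the types of letters by $R<a<L$. Exactly one move applies to a pair of adjacent letters $XY$ if $X\geq Y$, and none applies otherwise. Each move shortens the word, or preserves its length and lowers its number of inversions. So every sequence of moves terminates, in a word whose type is a subword of $RaL$.

We claim that this final word $\overline{w}$, and the resulting 2-isomorphism $\nu_w:w\Rightarrow\overline{w}$, depend only on $w$. We use the usual induction from Newman's diamond lemma. Moves at disjoint positions commute by the interchange law. It thus suffices to check, for each triple $XYZ$ with $X\geq Y\geq Z$, that the two possible first moves can be continued to the same 2-isomorphism. There are ten such triples:
\begin{itemize}
\item For $LLL$, $LLR$, $LRR$, and $RRR$, this is coherence for the 2-functor $B$.
\item For $LLa$ and $aRR$, this is the compatibility of $a$ with composition.
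\item For $LaR$, this is the same axiom, applied to the two factorizations of $(f,Id,g)$ into $(f,Id,Id)$ and $(Id,Id,g)$.
\item For $Laa$ and $aaR$, this is the modification axiom for $\omega$ in its first and its last variable.
\item For $aaa$, this is \eqref{eq:assoc}.
\end{itemize}

Call a word \emph{full} if it contains all three types of letters. In that case, $\overline{w}$ is of the form $\st{c,f,g}$. The word $e:=R(Id)\,a_{m,I,n}\,L(Id)$ is full, and $\gamma$ and the unitors give a 2-isomorphism $\varepsilon:e\Rightarrow Id$. As $w\cong we\cong\overline{we}$, the first statement of the lemma follows.

\medskip

\textit{Step 4: Whiskered elementary 2-morphisms.} For a 2-morphism $\xi:w\Rightarrow w'$ between full words, set $\overline{\xi}:=\nu_{w'}\cdot\xi\cdot\nu_w^{-1}$. This operation is linear and preserves vertical composition. By step 3, it sends moves to identities. We show that $\overline{u\circ\xi\circ v}$ is standard whenever $\xi$ is elementary, $u$ is a word, and $v$ is a full word. By the interchange law, we may freely apply moves within $u$ and within $v$. In particular, we may assume that $v=R(g)\,a\,L(f)$.

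If $\xi$ is a move or the inverse of one, we get an identity. If $\xi$ is $L(\alpha)$ or $R(\beta)$, we get a 2-morphism of the form $[Id,\alpha',\beta']$, because the moves are natural in the labels of the letters $L$ and $R$.

If $\xi$ is a unitor, then $\xi\circ v$ is a composite of moves, by the unit axioms for $B$ and $a$. The same holds for $\xi=\gamma$, by the modification axiom for $\gamma$ in the variable $n$ and the first equation of \eqref{eq:unit}. In these cases, and for their inverses, we again get an identity.

It remains to treat $a_h$, for $h:c\rightarrow c'$. The following four relations hold up to inserting moves and their inverses, with $\phi$ denoting the appropriate interchanger:
\begin{align*}
\mathrm{(i)}&\quad L(f)\circ a_h\ \sim\ \big(a\circ L(\phi)\big)\cdot\big(a_h\circ L(fc)\big),\\
\mathrm{(ii)}&\quad a_h\circ R(g)\ \sim\ \big(R(c'g)\circ a_h\big)\cdot\big(R(\phi)\circ a\big),\\
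\mathrm{(iii)}&\quad a_{m,d,c'n}\circ a_h\ \sim\ a_{dh},\\
\mathrm{(iv)}&\quad a_h\circ a_{mc,d,n}\ \sim\ a_{hd}.
\end{align*}
Relations (i) and (ii) are the compatibility of $a$ with composition, applied to the two factorizations of $(f,h,Id)$ and of $(Id,h,g)$. Relations (iii) and (iv) are the modification axiom for $\omega$ in its third and its second variable.

Consider $u\circ a_h\circ R(g)\,a\,L(f)$. Up to moves and a whiskered $R(\phi)$, relations (ii) and (iv) turn it into $u'\circ a_{h'}\circ L(f)$, where $u'$ contains a letter $R$. We apply moves to bring $u'$ to one of the types $R$, $Ra$, $RL$, or $RaL$. Up to moves and a whiskered $L(\phi)$, relations (i) and (iii) then turn our 2-morphism into one of the form $R(g'')\circ a_{h''}\circ L(f'')$. The latter is sent to $\sigma_{h''}$ by definition. Hence $\overline{u\circ a_h\circ v}$ is a composite of some $\sigma_{h''}$ and of 2-morphisms $[Id,\alpha,\beta]$ with $\alpha$ and $\beta$ invertible. By step 1, both it and its inverse are standard.

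\medskip

\textit{Step 5: Conclusion.} Let $\xi:s\Rightarrow s'$ be any 2-morphism, with $s=\st{c,f,g}$ and $s'=\st{c',f',g'}$. By steps 2 and 4, $\overline{\xi\circ e}$ is standard. On the other hand, $\nu_{se}=s\circ\varepsilon$. This follows from the unit axioms for $B$ and $a$, the modification axiom for $\gamma$ in the variable $m$, and the second equation of \eqref{eq:unit}. The same holds for $s'$. By the interchange law,
$$\overline{\xi\circ e}=(s'\circ\varepsilon)\cdot(\xi\circ e)\cdot(s\circ\varepsilon)^{-1}=\xi.$$
Thus $\xi$ is standard, which proves the second statement. There are finitely many simple $h:c\rightarrow c'$ up to isomorphism, and $[h,\alpha,\beta]$ is bilinear in $\alpha$ and $\beta$, which range over finite dimensional spaces. Hence $\fF$ is $Hom$-finite.
\end{proof}

\end{document}
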